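\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\symm}{\mathrm{Symm}}
\newcommand{\freeG}{\mbox{free-$G$-spectra}/k}
\newcommand{\tors}[1]{\mbox{tors-$#1$-mod}}
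\newcommand{\cell}[1]{\mbox{cell-$#1$-mod}}

\begin{document}
\title{Algebraic models for free $G$-spectra over subrings of the rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compact Lie group with identity component $N$ and component
group $W$. Greenlees and Shipley identified free rational $G$-spectra with
torsion modules over $H^*(BN)[W]$. We ask which primes must be inverted for
this to hold. We give three necessary conditions on a coefficient ring
$k\subseteq\Q$, and prove that they are sufficient under a splitting
hypothesis which is automatic when $N$ is semisimple or a torus. In these two
cases the criterion is explicit, and the model often exists without inverting
the order of $W$. For every $N$ we also determine the rings over which all
groups with identity component $N$ have such a model.
\end{abstract}

\maketitle
\tableofcontents

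\section{Introduction}
\subsection{Context}
Cohomology theories on free $G$-spaces are represented by free $G$-spectra.
Suppose that $G$ is a compact Lie group with identity component $N$ and
component group $W=G/N$. Greenlees and Shipley \cite{GS1,GS2} proved that
the rational theories are classified by algebra: free rational $G$-spectra are
equivalent to differential graded torsion modules over the twisted group ring
$H^*(BN;\Q)[W]$.

Both sides of this equivalence make sense over any subring $k$ of $\Q$, if we
use free $G$-spectra which are modules over the Eilenberg--MacLane spectrum of
$k$. For finite $G$ they agree for every $k$, since both describe complexes of
$kG$-modules. For connected $G$ they agree once the torsion primes are
inverted, by classical formality results. (A \emph{torsion prime} of $N$ is a
prime $p$ for which $H^*(N;\Z)$ has $p$-torsion.) For a general group one must
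also control the action of $W$ on the cochains of $BN$. The rational proof
does this with a strictly commutative model for the cochains and with
Maschke's theorem, and neither is available at a prime dividing $|W|$. These
primes are our main concern. At such a prime the answer depends on the
extension of $W$ by $N$, which the rational model does not see.

\subsection{Results}
Fix a subring $k\subseteq\Q$, and write $\freeG$ for the $\infty$-category
$\Fun(BG,D(k))$ of free $G$-spectra with coefficients in $k$. Put
$H=H^*(BN;k)$. An $H[W]$-module is \emph{torsion} if each element is killed by
a power of $\fm=H^{>0}$, and $\tors{H[W]}$ denotes the $\infty$-category of
differential graded torsion modules with homology isomorphisms inverted. The
basic invariant of a free $G$-spectrum $X$ is the torsion module
$$h_*(X)=\pi_*(X_{hN}).$$
Up to a shift and an orientation character this is the module $\pi^N_*(X)$
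used in \cite{GS2}. A \emph{lattice} is a $kW$-module which is finitely
generated and free over $k$.

\begin{defn}\label{def:model}
A \emph{model for $G$ over $k$} is an equivalence of triangulated categories
$$\Phi\colon Ho(\freeG)\lra Ho(\tors{H[W]})$$
such that for every $X$ we have (a) $H_*(\Phi X)\cong h_*(X)$ as
$H[W]$-modules, and (b) $\Phi(X\otimes M)\cong\Phi(X)\otimes M$ for every
lattice $M$.
\end{defn}

The definition is deliberately weak, so that the non-existence results are
strong. All the models we construct come from $k$-linear equivalences of
$\infty$-categories.

Let $N'=[N,N]$ be the commutator subgroup, let $S=N/N'$ be the quotient
torus, and let $L=\pi_1(S)$, with its action of $W$.

\begin{thm}\label{thm:main}
Let $G$ be a compact Lie group and $k$ a subring of $\Q$. If $G$ has a model
over $k$, then the following conditions hold.
\begin{enumerate}
\item[(C1)] Every torsion prime of $N$ is invertible in $k$.
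\item[(C2)] The Serre spectral sequence of $BN\to BG\to BW$ collapses at
$E_2$, with coefficients in any lattice.
\item[(C3)] The Lyndon--Hochschild--Serre spectral sequence of $L\rtimes W$
collapses at $E_2$, with coefficients in any lattice.
\end{enumerate}
Conversely, suppose that {\rm (C1)--(C3)} hold, and that
\begin{enumerate}
\item[(R)] restriction $H^*(BN;k)\to H^*(BN';k)$ is a split epimorphism of
$kW$-modules.
\end{enumerate}
Then there is a $k$-linear equivalence
$$\freeG\simeq\tors{H^*(BN;k)[W]}$$
which gives a model for $G$ over $k$.
\end{thm}

For $k=\Q$ all four conditions are automatic, and we recover the equivalence
of \cite{GS2}. Let $Z_0$ be the identity component of the centre of $N$. Given
(C1), hypothesis (R) holds whenever $\gcd(|W|,|N'\cap Z_0|)$ is invertible in
$k$ (Lemma \ref{lem:R}). In particular Theorem \ref{thm:main} is a necessary
and sufficient criterion when $N$ is semisimple or a torus. We do not know
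whether (R) can be omitted in general. Thus the theorem can leave a pair
$(G,k)$ undecided, but only if some prime which is not invertible in $k$
divides both $|W|$ and $|N'\cap Z_0|$.

For semisimple $N$ the criterion reduces to finitely many classes in the
cohomology of finite groups. Write the universal cover of $N$ as a product of
simple factors $K_i$, and let $W_i\subseteq W$ be the stabilizer of the $i$th
factor. Assuming (C1), we define in Section \ref{sec:explicit} classes
$$\tau_i\in H^3(W_i;k_\chi)\ \mbox{ if } K_i=SU(n),\ n\geq3,\qquad
\tau_i\in H^5(W_i;k)\ \mbox{ if } K_i=Sp(n),\ n\geq1.$$
Here $\chi$ is the sign character recording which elements act on $K_i$ by
outer automorphisms. The class $\tau_i$ is the transgression of the Euler
class of the tautological line bundle on projective space.

\begin{thm}\label{thm:ss}
If $N$ is semisimple, then $G$ has a model over $k$ if and only if the torsion
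primes of $N$ are invertible in $k$ and all the classes $\tau_i$ vanish.
\end{thm}

\begin{thm}\label{thm:torus}
If $N$ is a torus, then $G$ has a model over $k$ if and only if {\rm (C3)}
holds and the order of the extension class of $G$ in $H^2(W;N)$ is invertible
in $k$.
\end{thm}

If we allow the extension to vary, there is a complete answer for every
identity component.

\begin{thm}\label{thm:all}
Let $N$ be a connected compact Lie group. Every compact Lie group with
identity component $N$ has a model over $k$ if and only if $k$ contains $1/p$
whenever the prime $p$ is a torsion prime of $N$ or the order of a central
element of $N$.
\end{thm}

For example, $O(2)$ has a model over $\Z$, whereas $Pin(2)$ has one only when
$2$ is inverted, although their rational models coincide. The wreath products
$U(1)\wr\Sigma_m$, $SU(n)\wr\Sigma_m$ and $Sp(n)\wr\Sigma_m$ have models over
$\Z$. The triality extension $Spin(8)\rtimes\Sigma_3$ has a model over
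$\Z[1/2]$. Of two semidirect products $SU(4)\rtimes C_2$ with the same outer
action, one has a model over $\Z$ and the other does not. These examples are
checked in Section \ref{sec:explicit}.

\subsection{Conventions}
Chains, cochains and (co)homology have coefficients in $k$ unless others are
shown, and tensor products are derived. We write $X[n]$ for the $n$-fold
suspension. Upper degrees are called \emph{codegrees}.

We use the language of \cite{HA}. Let $\cD_W=\Fun(BW,D(k))$ be the derived
$\infty$-category of $kW$-modules, with the diagonal tensor product, and put
$H^n_W(Y)=\pi_{-n}(Y^{hW})$ for $Y$ in $\cD_W$. An \emph{algebra} is an
$E_1$-algebra and a \emph{commutative algebra} is an $E_\infty$-algebra. A
graded ring with $W$-action is viewed as an algebra in $\cD_W$ with zero
differential. An algebra in $\cD_W$ is \emph{formal} if it is equivalent, as
an algebra in $\cD_W$, to its homology. We write
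$$A=C^*(BN),\qquad B=C^*(BS)$$
for the direct images of $k$ along $BG\to BW$ and $B(G/N')\to BW$. These are
commutative algebras in $\cD_W$, and there is a map $B\to A$. The facts about
compact Lie groups that we quote are stated in Appendix \ref{app}.

\section{The proof}
\subsection{Organization of the paper}
The equivalence of Theorem \ref{thm:main} is a composite
$$\freeG\stackrel{(1)}{\simeq}\cell{A}
\stackrel{(2)}{\simeq}\cell{H[W]}
\stackrel{(3)}{\simeq}\tors{H[W]}.$$
Here $A$-modules are formed in $\cD_W$, and `cell' indicates the full
subcategory of modules whose homology is torsion.

Equivalence (1) is passage to $N$-orbits. It needs only (C1), and is proved in
Section \ref{sec:orbits}.

Equivalence (2) comes from the formality of $A$, and this is where the work
lies. We express $A$, as an algebra, as a tensor product of a toral part and
one part for each simple factor of $N'$. Section \ref{sec:purity} shows that
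permuting the factors does no harm. Section \ref{sec:tori} treats the toral
part, using the commutativity of \emph{chains} on a torus. Most simple factors
have polynomial generators which $W_i$ preserves up to sign, and for these the
commutativity of \emph{cochains} is enough. The exception is $Spin(8)$ at the
prime $3$, where the action of triality is not linear; this occupies Section
\ref{sec:triality}. The parts are assembled in Section \ref{sec:formality}.

Equivalence (3) is pure algebra, and is proved in Section \ref{sec:alg}.

Section \ref{sec:necessity} shows that (C1)--(C3) are necessary, and Section
\ref{sec:explicit} proves Theorems \ref{thm:ss}--\ref{thm:all}.

\subsection{Relationship to other results}
The outline of cochains, formality and torsion modules is that of \cite{GS2}.
Later developments of that theorem are rational. They include the monoidal
model for cofree spectra of Pol and Williamson \cite{PW}, and the use of free
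spectra as local building blocks for all rational $G$-spectra \cite{BBG,Gr}.

For connected $G$ the positive part of Theorem \ref{thm:main} is essentially
known. The formality of $C^*(BN)$ goes back to Gugenheim--May \cite{GM} and
Munkholm \cite{Mun}, and Franz \cite{Franz} develops the resulting Koszul
duality over a principal ideal domain. Equivalence (1) is an instance of the
Morita theory of Dwyer--Greenlees--Iyengar \cite{DGI}. Benson--Greenlees
\cite{BG} and Horel \cite{Horel} prove formality of $C^*(BG;\Fp)$ when $p$
does not divide the order of the Weyl group. What we need is different:
formality of $C^*(BN)$ compatibly with a group whose order is not invertible.

The spectral sequence in (C3) has been studied since Charlap--Vasquez
\cite{CV}. It need not collapse, even for cyclic $W$ \cite{LL}, and Totaro
\cite{Tot} gave split extensions of finite groups by tori whose mod $p$ Serre
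spectral sequence does not collapse. Extending a splitting in degree one by
derived symmetric powers, as in Section \ref{sec:tori}, is an idea used on the
cochain side by Petrov \cite{Pet}. Lemma \ref{lem:split} is Deligne's
criterion \cite{Del}, and Lemma \ref{lem:pure} is a simple case of the
principle that purity implies formality (see \cite{CH}).

\section{Passage to $N$-orbits}\label{sec:orbits}
Restriction along $BG\to BW$ has left adjoint $X\mapsto X_{hN}$ and right
adjoint $X\mapsto X^{hN}$. The counit is a map of algebras from the
restriction of $A$ to $k$. Hence $X_{hN}$ is naturally an $A$-module in
$\cD_W$. This functor preserves colimits and commutes with tensoring by
objects of $\cD_W$. It takes the generator $C_*(G)$ to $kW$, so $h_*(X)$ is
always torsion.

\begin{lemma}\label{lem:build}
If $X$ is an object of $\Fun(BN,D(k))$, its underlying complex has a finite
filtration with layers $H_i(N)[i]\otimes X_{hN}$. In particular, if $X_{hN}$
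has bounded homology then so does $X$. If $X_{hN}\simeq k$ then
$X\simeq C_*(N)$.
\end{lemma}

\begin{proof}
Since $N$ is connected, the Postnikov layers of the right $C_*(N)$-module
$C_*(N)$ have trivial action. Tensoring them with $X$ over $C_*(N)$ gives the
filtration. If $X_{hN}\simeq k$, then $X$ is connective and $\pi_0X=k$. A
generator gives a map $C_*(N)\to X$ whose cofibre has zero orbits, and is
therefore zero.
\end{proof}

\begin{prop}\label{prop:orbits}
If {\rm (C1)} holds, then $X\mapsto X_{hN}$ is an equivalence from $\freeG$ to
$\cell{A}$.
\end{prop}

\begin{proof}
By (C1), $H=k[x_1,\ldots,x_r]$ is polynomial on even generators. Forget the
action of $W$ for the moment. Then $k\simeq A/(x_1,\ldots,x_r)$ is a compact
$A$-module. Consider the map
$$\RHom_N(X,X')\lra\RHom_A(X_{hN},X'_{hN}).$$
If $X'=k$ then $X'_{hN}=C_*(BN)\simeq\RHom_k(A,k)$, as $BN$ has finite type,
and the map is the identity of $\RHom_k(X_{hN},k)$. The Postnikov filtration
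shows that $C_*(N)$ lies in the thick subcategory generated by $k$, so the map
is an equivalence for $X'=C_*(N)$. When $X=C_*(N)$ both sides preserve sums in
$X'$, since $X_{hN}=k$ is compact. The map is therefore an equivalence for
this $X$ and all $X'$, and hence for all $X$ and $X'$. Taking homotopy fixed
points for $W$ shows that our functor is fully faithful.

Its image is the localizing subcategory generated by $kW$. Suppose that $Y$
has torsion homology and receives no maps from shifts of $kW$. Then
$\RHom_A(k,Y)=0$, so $Y/(x_1,\ldots,x_r)=0$. Each $x_i$ acts locally
nilpotently on the homology of $Y/(x_1,\ldots,x_{i-1})$, so descending
induction gives $Y=0$. Thus the image is all of $\cell{A}$.
\end{proof}

\section{Splittings and gradings}\label{sec:purity}
We say that an object of $\cD_W$ \emph{splits} if it is equivalent to the sum
of its shifted homology modules.

\begin{lemma}\label{lem:split}
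Suppose that the cohomology groups of $C\in\cD_W$ are lattices and vanish in
negative codegrees. Then $C$ splits if and only if the spectral sequence
$$H^i(W;H^j(C)\otimes M)\Longrightarrow H^{i+j}_W(C\otimes M)$$
collapses at $E_2$ for every lattice $M$.
\end{lemma}

\begin{proof}
A splitting clearly gives collapse. Conversely, take $M=H^j(C)^*$. The
identity map in $E_2^{0,j}$ survives to a map $H^j(C)[-j]\to C$, and the sum
of these maps is an equivalence.
\end{proof}

Given (C1), condition (C2) therefore says that $A$ splits. Since $S$ is a
$K(L,1)$, condition (C3) says that $C^*(S)$ splits, or dually that $C_*(S)$
splits. Here $W$ acts on $S$ by conjugation.

Fix a sign $\epsilon=\pm1$. Call an $\mathbb{N}$-graded object of $\cD_W$
\emph{pure} if its weight $n$ part is a lattice placed in degree $\epsilon n$.

\begin{lemma}\label{lem:pure}
A pure graded algebra is equivalent to its homology as a graded algebra. In
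particular its underlying algebra is formal.
\end{lemma}

\begin{proof}
Pure objects are closed under tensor products. Mapping spaces between them are
discrete, because $kW$-modules have no negative Ext groups. Hence homology is
a monoidal equivalence from the full subcategory of pure objects to the
ordinary category of graded lattices.
\end{proof}

For a subgroup $W'\subseteq W$, tensor induction is the symmetric monoidal
functor
$$\Nm\colon\cD_{W'}\lra\cD_W,\qquad \Nm(P)=\bigotimes_{W/W'}P.$$
It is also defined on graded objects, compatibly with forgetting the grading,
and it preserves purity. A formal algebra whose cohomology consists of
lattices in non-negative codegrees has a pure grading, by codegree. So by
Lemma \ref{lem:pure} such algebras are closed under tensor products and under
$\Nm$.

On commutative algebras $\Nm$ is left adjoint to restriction, because tensor
products are coproducts. So if $A$ is commutative, a map of algebras $P\to A$
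in $\cD_{W'}$ gives a map of algebras $\Nm(P)\to\Nm(A)\to A$ in $\cD_W$. In
the same way, finitely many maps of algebras $P_j\to A$ multiply to give a map
of algebras $\bigotimes_jP_j\to A$.

\section{Tori}\label{sec:tori}
Write $L_k=L\otimes k$ and $V=L_k^*=H^2(BS)$.

\begin{prop}\label{prop:chains}
Condition {\rm (C3)} holds if and only if there is a map $L_k[1]\to C_*(S)$ in
$\cD_W$ inducing an isomorphism on $H_1$. In this case $C_*(S)$ is formal as
an augmented algebra.
\end{prop}

\begin{proof}
A splitting of $C_*(S)$ provides such a map. Conversely, suppose that one is
given. Let $S_\bullet$ be the nerve of $L$, a simplicial abelian group with
$W$-action. The algebra $C_*(S)$ is represented by the simplicial commutative
ring $k[S_\bullet]$. Let $P_\bullet$ be the simplicial $kW$-module
corresponding to a projective resolution of $L_k[1]$, with $P_0=0$. The given
map is represented by a map of simplicial $kW$-modules from $P_\bullet$ to the
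augmentation ideal of $k[S_\bullet]$. This extends to an equivariant map of
augmented simplicial commutative rings
$$\symm(P_\bullet)\lra k[S_\bullet].$$
By Quillen's d\'ecalage theorem \cite[I.4.3.2]{Ill}, the homotopy ring of the
source is the exterior algebra on $\pi_1=L_k$, with $\symm^n$ contributing
exactly $\Lambda^nL_k$ in degree $n$. The homotopy ring of the target is also
exterior on $\pi_1$, so the map is an equivalence. The source is pure, and its
augmentation is the projection to weight $0$. Lemma \ref{lem:pure} shows that
$C_*(S)$ is formal, and in particular that it splits.
\end{proof}

Let $\kappa\in H^2(W;S)\cong H^3(W;L)$ be the class of the extension $G/N'$.

\begin{prop}\label{prop:torus}
If {\rm (C3)} holds and the order of $\kappa$ is invertible in $k$, then $B$
is formal.
\end{prop}

\begin{proof}
Let $m$ be the order of $\kappa$. The $m$th power map of $S$ extends to a
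homomorphism $G/N'\to S\rtimes W$ over $W$, and it induces an isomorphism on
$H^*(BS)$. We may therefore suppose that $G/N'=S\rtimes W$. Then
$B\simeq\RHom_{C_*(S)}(k,k)$ as algebras in $\cD_W$. By Proposition
\ref{prop:chains} we may replace $C_*(S)$ by the exterior algebra on
$L_k[1]$. The dual bar construction of this exterior algebra has a natural
multiplicative quasi-isomorphism onto the polynomial ring on $V[-2]$.
\end{proof}

\begin{lemma}\label{lem:kappa}
If {\rm (C1)} and {\rm (C2)} hold, then the order of $\kappa$ is invertible in
$k$.
\end{lemma}

\begin{proof}
By (C1) we have $H^2(BN)=V$. The transgression of the identity element of
$H^0(W;V\otimes L_k)$ is, up to sign, the image of $\kappa$ in
$H^3(W;L_k)=H^3(W;L)\otimes k$. This is the description of the $k$-invariant
of $B(G/N')\to BW$, and it holds for $BG\to BW$ by naturality. By (C2) this
image is zero.
\end{proof}

\section{Triality}\label{sec:triality}
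In this section $1/2\in k$, $W=\Out(Spin(8))=\Sigma_3$ and $H=H^*(BSpin(8))$.

\begin{prop}\label{prop:triality}
Let $A$ be a commutative algebra in $\cD_W$ whose cohomology is $H$, as a ring
with $W$-action. Then $A$ is formal.
\end{prop}

The proof takes up the rest of the section. We write $H=P[q]$, construct a map
of algebras $P\to A$, and show that the single obstruction to adjoining $q$
vanishes.

\subsection{The cohomology ring}
Let $x_1,\ldots,x_4$ be the usual coordinates on the Lie algebra of a maximal
torus. Let $p_j$ be the $j$th elementary symmetric function of the $x_i^2$,
and let $e=x_1x_2x_3x_4$. With $a=p_1$, $v=(4p_2-p_1^2)/16$ and $q=p_3$ we
have $H=k[a,e,v,q]$. The group $W$ is generated by the reflections
$\rho\colon x_4\mapsto-x_4$ and
$\sigma\colon x_i\mapsto x_i-\frac12\sum_jx_j$. The first negates $e$ and fixes
$a,v,q$. The second fixes $a$ and $6p_3-p_1p_2$, and satisfies
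$$\sigma e=\tfrac12e+v,\qquad \sigma v=\tfrac34e-\tfrac12v,\qquad
\sigma q=q+a(\tfrac12e-v).$$
Let $U$ be the span of $e$ and $v$, and let $M$ be the span of $q$ and $aU$.
The orbit $q_0,q_1,q_2$ of $q$ is a basis of $M$. So
$M\cong k[W/\langle\rho\rangle]$ is projective, and there is an exact sequence
$$0\lra U\stackrel{a}{\lra}M\lra k\lra0.$$
Let $u\in H^1(W;U)$ be its class. We have $H^*(W;k)=k[t]/(3t)$ with $t$ of
codegree $4$. The sequence and its dual then show that
$$H^*(W;U)=(k/3)[t]\cdot u,\qquad H^i(W;U^*)=0\mbox{ unless }i\equiv3\pmod4.$$
The module $\sgn=\Lambda^2U$ has cohomology only in even codegrees. The
modules $\symm^2U$ and $\symm^2M$ are projective, since each has a basis made
of orbits of size three. For $\symm^2U$ this is the orbit of $e^2$.

Give $a$ weight $(1,0)$, give $U$ weight $(0,1)$, and give $q$ weight $(1,1)$.
The action of $W$ preserves weights, and the summand $H(m,n)$ of weight
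$(m,n)$ lies in codegree $4m+8n$. We have
\begin{gather*}
H(m,0)\cong k,\qquad H(0,1)=U,\qquad H(m,1)\cong M\ \ (m\geq1),\\
H(0,2)=\symm^2U,\qquad H(2,2)\cong\symm^2M.
\end{gather*}
The only other summand in codegrees less than $24$ is $H(1,2)$.

\subsection{A graded approximation}
We use the spectral sequence $H^i(W;H^j(Y))\Rightarrow H_W^{i+j}(Y)$
throughout. The class $a$ lifts to $H^4_W(A)$, since $H^5(W;k)=0$. The
inclusion of $U$ lifts to a map $U[-8]\to A$, since $H^5(W;U^*)$ and
$H^9(W;U^*)$ vanish. We continue to write $u$ for the resulting element of
$H^9_W(A)$. By the list above, $H^{13}_W(A)$ is generated by $tu$. After
changing the lift of $a$ by a multiple of $t$ we may therefore assume that
$au=0$.

Start with the free bigraded commutative algebra in $\cD_W$ on $k[-4]$ in
weight $(1,0)$ and $U[-8]$ in weight $(0,1)$. Attach a commutative algebra
cell of weight $(1,1)$ to kill $au$, and call the result $E$. A nullhomotopy
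of $au$ in $A$ gives a map of commutative algebras $E\to A$.

We have $E(1,1)\simeq M[-12]$. The induced map $M\to H^{12}$ agrees with the
inclusion on $aU$, so their difference is given by an element of $(H^{12})^W$.
This module is spanned by $a^3$ and $q_0+q_1+q_2$. Both lift to $H^{12}_W(A)$,
the second because $M$ is projective. We may therefore choose the nullhomotopy
so that $M\to H^{12}$ is the inclusion.

The algebra $E$ is filtered, with associated graded the free commutative
algebra on $k[-4]\oplus U[-8]\oplus k[-12]$. In weight $(m,n)$ with
$m,n\leq2$, only symmetric powers of exponent at most $2$ occur. Since $2$ is
invertible these are ordinary symmetric powers. Hence
\begin{equation}\label{eq:pure}
E(m,n)\simeq H(m,n)[-4m-8n]\qquad\mbox{for }m,n\leq2,
\end{equation}
and the map $E\to A$ induces the inclusion of $H(m,n)$ in $H$.

\begin{lemma}\label{lem:kill}
Multiplication by $a$ is zero on $H^{23}_W(\sgn\otimes A)$.
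\end{lemma}

\begin{proof}
In total codegree $23$ the $E_2$-term is a sum of groups
$H^i(W;\sgn\otimes H(m,n))$ with $i$ odd. Trivial and projective summands of
$H$ contribute nothing, which leaves $H(0,1)$ and $H(1,2)$. By
(\ref{eq:pure}), every element of $H^{23}_W(\sgn\otimes A)$ therefore comes
from $\sgn\otimes(E(0,1)\oplus E(1,2))$. Its product with $a$ comes from
$$H^{27}_W\big(\sgn\otimes(E(1,1)\oplus E(2,2))\big)
=H^{15}(W;\sgn\otimes M)\oplus H^3(W;\sgn\otimes\symm^2M)=0.\qedhere$$
\end{proof}

\subsection{The first three generators}
The ring $k[a]$ is the free algebra on $k[-4]$, so it has a graded map to $E$.
The ring $\symm(U)$ is obtained from the free algebra on $U[-8]$ by attaching
the cell $\Lambda^2U[-15]$ to kill the commutator. The commutator
$\Lambda^2U[-16]\to E(0,2)$ is null by (\ref{eq:pure}), so there is a graded
map of algebras $\symm(U)\to E$. Multiplying these maps gives
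$$f\colon P=k[a]\otimes\symm(U)\lra E.$$

Let $Q$ be one of $k[a]$, $\symm(U)$ and $P$. Write $Z(Q)$ for the bigraded
object of $\cD_W$ consisting of the $Q$-bimodule maps from $Q$ to $E$. It is
an $E$-module, since $E$ is commutative, and the given map $Q\to E$ is an
element $1\in H^0_W(Z(Q))$. There is an $E$-bilinear external product
$$\times\colon Z(k[a])\otimes Z(\symm(U))\lra Z(P).$$

There are two natural maps $Q\to Z(Q)$. The first, written
$y\mapsto y\cdot1$, uses the map $Q\to E$ and the $E$-module structure. The
second, written $y\mapsto\zeta(y)$, uses the strict commutativity of $Q$: it
composes the bimodule map `multiplication by $y$' with $Q\to E$. They agree
after evaluation at the unit, $Z(Q)\to E$. By construction
$\zeta(au)=\zeta(a)\times\zeta(u)$ in $H^{13}_W(Z(P))$.

\begin{lemma}\label{lem:central}
The image of $\zeta(au)$ in the group of $P$-bimodule maps $P[-13]\to A$ is
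zero.
\end{lemma}

\begin{proof}
The Koszul resolution of $k[a]$ as a bimodule gives a fibre sequence
$E[3]\to Z(k[a])\to E$. So $\zeta(a)-a\cdot1$ is represented by a map
$k[-7]\to E(2,0)\simeq k[-8]$. Such a map is null, and hence
$\zeta(a)=a\cdot1$.

Similarly $Z(\symm(U))$ is built from three $E$-modules: the quotient $E$, a
middle layer $U^*\otimes E[7]$, and a submodule
$$\iota\colon\sgn\otimes E[14]\lra Z(\symm(U)).$$
Consider the difference of the two natural maps $U[-8]\to Z(\symm(U))$. Its
image in the quotient $E$ is zero. Its component in the middle layer is a map
$U\otimes U[-15]\to E(0,2)\simeq\symm^2U[-16]$, which is null. So the
difference factors through $\iota$. Composing with $u\colon k[-9]\to U[-8]$,
we find that
$$\zeta(u)=u\cdot1+\iota(o)\qquad\mbox{for some }o\in H^{23}_W(\sgn\otimes E).$$
Since $au=0$ in $E$, we obtain
$$\zeta(au)=(a\cdot1)\times\zeta(u)=1\times(a\cdot\zeta(u))=1\times\iota(ao).$$
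All these constructions are natural in the commutative algebra $E$, and the
image of $ao$ in $H^{27}_W(\sgn\otimes A)$ is zero by Lemma \ref{lem:kill}.
\end{proof}

\subsection{The last generator}
Let $F=P\oplus Pq\subset H$, a $W$-stable sub-bimodule. It is the pushout of
$P\leftarrow P\otimes aU\to P\otimes M$. So there is a cofibre sequence of
bimodules $P\to F\to P[-12]$ whose connecting map is, up to sign,
multiplication by $au$. By Lemma \ref{lem:central}, the composite $P\to E\to A$
extends to a bimodule map $F\to A$ in $\cD_W$. On cohomology it sends $q$ to
$q+y$ with $y\in(H^{12})^W$. We saw that $y$ lifts to $H^{12}_W(A)$.
Subtracting the corresponding bimodule map $F\to P[-12]\to A$, we may assume
that $y=0$.

The free algebra under $P$ on the pointed bimodule $P\to F$ has a filtration
whose layers are the tensor powers of $F/P$ over $P$. These layers are the
modules $Pq^n$, so the natural map from this free algebra to $H$ is an
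equivalence. The map $F\to A$ therefore extends to a map of algebras $H\to A$
in $\cD_W$. On cohomology it is the identity on $a$, $U$ and $q$. This proves
Proposition \ref{prop:triality}.\qed

\section{Formality}\label{sec:formality}
We return to a general group $G$ and assume (C1). Let $\prod_iK_i$ be the
universal cover of $N'$, with each $K_i$ simple. The order of $\pi_1(N')$ is
invertible in $k$, so
$$H':=H^*(BN')=\bigotimes_iH^*(BK_i).$$
The Serre spectral sequence of $BN'\to BN\to BS$ lies in even codegrees. Hence
$H\to H'$ is surjective, and any homogeneous lift of a basis of $H'$ is a
basis of $H$ over $H^*(BS)$.

The group $W$ permutes the factors $K_i$. Let $W_i$ be the stabilizer of $i$,
and let $G_i$ be its preimage in $G$, so that conjugation gives a homomorphism
$G_i\to\Aut(K_i)$.

We say that $K_i$ is of \emph{type A} if it is $SU(n)$ with $n\geq3$, and of
\emph{type C} if it is $Sp(n)$ with $n\geq1$. Put $\delta=2$ in type A and
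$\delta=4$ in type C. Then $H^*(BK_i)$ is polynomial on the Chern or
symplectic Pontryagin classes $c_d$, of codegree $\delta d$, where $c_1=0$ in
type A. The group $W_i$ acts on $c_d$ by $\chi^d$, where $\chi$ is the
character $W_i\to\Out(K_i)\subseteq\{\pm1\}$.

\begin{prop}\label{prop:formal}
Suppose that {\rm (C1)} holds and that $B$ is formal. Suppose also that for
each factor $K_i$ of type A or C, each generator $c_d$ is the restriction to
$BN'$ of a class in $H^{\delta d}(BG_i;k_\chi^{\otimes d})$. Then $A$ is
formal.
\end{prop}

\begin{proof}
For one $i$ in each $W$-orbit, we construct a formal algebra $P_i$ in
$\cD_{W_i}$ and a map of algebras $P_i\to A$ which takes $H^*(P_i)$
isomorphically to the factor $H^*(BK_i)$ of $H'$.

In types A and C, the hypothesis gives maps $k_\chi^{\otimes d}[-\delta d]\to A$
in $\cD_{W_i}$. Each extends to the free algebra on its source, which is a
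pure polynomial ring on one generator. Take $P_i$ to be the tensor product of
these free algebras.

For any other factor, $2$ is a torsion prime, and so is every prime dividing
the order of the centre of $K_i$. Hence $H^*(B\Inn(K_i))\cong H^*(BK_i)$. Let
$P_i=C^*(B\Inn(K_i))$ be the direct image of $k$ along
$B\Aut(K_i)\to B\Out(K_i)$, restricted to $W_i$. The homomorphism
$G_i\to\Aut(K_i)$ gives the required map $P_i\to A$. If $K_i=Spin(8)$, then
$P_i$ is formal by Proposition \ref{prop:triality}. Otherwise $\Out(K_i)$ has
order at most $2$, which is invertible. We may then choose polynomial
generators which are eigenvectors and lift them equivariantly to cochains. As
before, this gives an equivalence to $P_i$ from a tensor product of free
algebras on one generator, so $P_i$ is formal.

By Section \ref{sec:purity} we obtain a map of algebras in $\cD_W$
$$B\otimes\bigotimes_i\Nm_{W_i}^W(P_i)\lra A,$$
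where $i$ runs over orbit representatives, and its source is formal. On
cohomology the map is $H^*(BS)$-linear, and it takes a basis of the second
tensor factor to a lift of a basis of $H'$. It is therefore an equivalence.
\end{proof}

Now suppose that (C1)--(C3) and (R) hold. Then $B$ is formal by Lemma
\ref{lem:kappa} and Proposition \ref{prop:torus}. By (R), each $c_d$ lifts to
an element of $H$ on which $W_i$ acts by $\chi^d$. Since $A$ splits by (C2),
this element is induced by a map $k_\chi^{\otimes d}[-\delta d]\to A$ in
$\cD_{W_i}$. So Proposition \ref{prop:formal} applies, and $A$ is formal.

Choose an equivalence $H\simeq A$ of algebras in $\cD_W$ inducing the identity
on cohomology. Modules over $H$ in $\cD_W$ are the same as objects of the
derived category of $H[W]$. This gives Equivalence (2), which preserves
homology and commutes with tensoring by lattices.

\begin{lemma}\label{lem:R}
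If {\rm (C1)} holds and $\gcd(|W|,|N'\cap Z_0|)$ is invertible in $k$, then
{\rm (R)} holds.
\end{lemma}

\begin{proof}
In each codegree, $H\to H'$ is a surjection of lattices, so its extension
class is killed by $|W|$. Let $m=|N'\cap Z_0|$. After inverting $m$, the
composite $N'\to N\to N/Z_0$ induces an isomorphism on the cohomology of
classifying spaces. This gives an equivariant section over $k[1/m]$, so the
extension class is also killed by a power of $m$.
\end{proof}

\section{Torsion modules}\label{sec:alg}
The following standard lemma does not need (C1). We will use it in both
directions of Theorem \ref{thm:main}.

\begin{lemma}\label{lem:tors}
Inclusion induces an equivalence $\tors{H[W]}\simeq\cell{H[W]}$.
\end{lemma}

\begin{proof}
The ring $H$ is a finitely generated $k$-algebra. Choose elements
$y_1,\ldots,y_s\in\fm$ of even codegree such that $H$ is finite over the
subring they generate. Let $Y\to I(Y)$ be a functorial injective resolution of
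differential graded $H[W]$-modules. Then $I(Y)$ is also homotopically injective
over $H$, so its torsion submodule is
$$\Gamma I(Y)=\mathop{\mathrm{colim}}_n\Hom_H(H/(y_1^n,\ldots,y_s^n),I(Y))
\simeq\mathop{\mathrm{colim}}_n\RHom_H(H/(y_1^n,\ldots,y_s^n),Y).$$
Since $H$ is Noetherian, the tower of these quotient rings is pro-equivalent to
the tower of Koszul complexes on $y_1^n,\ldots,y_s^n$. Hence $\Gamma I(Y)$ is
equivalent to the tensor product of $Y$ with the stable Koszul complex
$\bigotimes_j(H\to H[1/y_j])$. If $Y$ has torsion homology, it follows that
$\Gamma I(Y)\to I(Y)$ is a homology isomorphism. If $Y$ is itself torsion, then
$Y\to\Gamma I(Y)$ is a homology isomorphism as well. So $\Gamma I$ is inverse
to the inclusion.
\end{proof}

Equivalences (1), (2) and (3) are $k$-linear, commute with tensoring by
lattices, and together carry $h_*$ to homology. We have shown that $G$ has a
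model whenever (C1) holds and $A$ is formal. In particular, the second half of
Theorem \ref{thm:main} is proved.

\section{Necessity of the conditions}\label{sec:necessity}
Suppose that $\Phi$ is a model for $G$ over $k$. By Lemma \ref{lem:tors}, maps
in its target may be calculated in the derived category of $H[W]$.

\subsection{Condition (C1)}
Let $p$ be a prime which is not invertible in $k$. Put $X=\Phi^{-1}(kW)$ and
$Y=\Phi^{-1}(\Fp W)$, where $\fm$ acts trivially on both modules. By Lemma
\ref{lem:build}, $X$ and $Y$ have bounded homology. The standard $t$-structure
on $\Fun(BG,D(k))$ then shows that there are no non-zero maps $X[n]\to Y$ for
large $n$. On the algebraic side, $\RHom_{H[W]}(kW,\Fp W)$ is a sum of copies
of the dual of $k\otimes_H\Fp$. Hence $\Tor_s^H(k,\Fp)$ vanishes in codegree
$j$ whenever $j-s$ is large.

We compute this Tor with the bar construction, whose layers are the tensor
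powers over $\Fp$ of $(\fm\otimes\Fp)[1]$. Since $BN$ is simply connected,
$H^1=0$ and $H^2$ is torsion free. So each tensor factor contributes either
$s=1$ and $j\geq2$, or $s=2$ and $j\geq3$. Thus $j-s\geq s/2$ on all non-zero
groups, and $\Tor^H_s(k,\Fp)=0$ for large $s$. The same follows for
$\Tor_s^H(\Fp,\Fp)$. Every finitely generated graded module over the
Noetherian graded local ring $H_{(p)}$ therefore has a finite free resolution.

We finish with an argument of Auslander and Buchsbaum. Let $T$ be the ideal of
$p$-power torsion elements of $H_{(p)}$, and choose a finite free resolution
of $T$. Since $T\otimes\Q=0$, the alternating sum of its ranks is zero.
Suppose that $T\neq0$, and choose a non-zero homogeneous $x\in T$ with maximal
annihilator $\fp$. Then $\fp$ is prime, and we form the graded localization at
$\fp$. The module $T_\fp$ is non-zero and has a finite minimal free
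resolution. A last differential in this resolution would have entries in
$\fp$, and so would kill $x$ times any basis element. Hence $T_\fp$ is free,
of positive rank, which contradicts the vanishing of the alternating sum. So
$H$ has no $p$-torsion, and $p$ is not a torsion prime of $N$.

\subsection{Condition (C2)}
For a lattice $M$, let $M^\natural$ be the graded module $\Hom_k(H,M)$. This is
a torsion $H[W]$-module, and it is coinduced from the $kW$-module $M$. Since
$H$ is now known to be free over $k$, we have
$$\RHom_{H[W]}(Y,M^\natural)\simeq\RHom_{kW}(Y,M)$$
for every $Y$. Put $X_M=\Phi^{-1}(M^\natural)$. Taking $Y=\Phi(C_*(G))$, which
has homology $kW$, we see that the underlying homology of $X_M$ is
concentrated in degree $0$. So $X_M$ is an ordinary local system on $BG$, and
it is the one given by $h_0(X_M)=M$. Taking $Y=k^\natural$, we obtain
isomorphisms of abelian groups
$$H^n(BG;M)\cong[X_k,X_M[n]]\cong\bigoplus_{i+j=n}H^i(W;H^j\otimes M).$$
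The right hand side is the $E_2$-term of the Serre spectral sequence in total
codegree $n$. Its column $i=0$ is torsion free, and the groups with $i>0$ are
finite. The torsion subgroup of $H^n(BG;M)$ therefore has order
$\prod_{i>0}|E_\infty^{i,n-i}|$, and we have just shown that this equals
$\prod_{i>0}|E_2^{i,n-i}|$. Every differential lands in a column with $i>0$,
so all differentials vanish.

\subsection{Condition (C3)}
This is the only place where part (b) of Definition \ref{def:model} is used.
We have $H^2=V$, and we consider the extension of torsion modules
$$0\lra V[-2]\lra H/H^{>2}\lra k\lra0.$$
Let $X=\Phi^{-1}(k)$. Since $\Phi(X\otimes V)\cong V$, the extension gives a
map $X\to X\otimes V[-1]$ whose fibre has $h_*\cong H/H^{>2}$. Its adjoint is a
map $L_k[1]\otimes X\to X$, or equivalently a map
$$s\colon L_k[1]\lra\End_N(X)\qquad\mbox{in }\cD_W.$$

By Lemma \ref{lem:build}, $X$ restricts to $C_*(N)$ over $BN$. So
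$\pi_1\End_N(X)\cong H_1(N)$, which is free of the same rank as $L_k$. An
$N$-map $X[1]\to X$ is zero on $h_*$, so its cofibre determines an extension of
$H$-modules. This defines a homomorphism from $\pi_1\End_N(X)$ to the part
$\Hom_k(H^2,k)=L_k$ of $\Ext^1_H(k,k)$. Its composite with $\pi_1(s)$ is an
isomorphism, because $H^2$ acts on $H/H^{>2}$ by an isomorphism from $H^2$ to
the part of codegree $2$. So $\pi_1(s)$ is split injective, and hence
bijective.

Now let $\overline X=X_{hN'}$, a free $G/N'$-spectrum which restricts to
$C_*(S)$ over $BS$. The action map $C_*(S)\otimes\overline X\to\overline X$ is
$G/N'$-equivariant for the conjugation action on $S$, and this action factors
through $W$ because $S$ is abelian. Its adjoint
$C_*(S)\to\End_S(\overline X)$ is therefore a map in $\cD_W$, and it is an
equivalence. We obtain a composite
$$L_k[1]\stackrel{s}{\lra}\End_N(X)\lra\End_S(\overline X)\simeq C_*(S)$$
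in $\cD_W$. On $\pi_1$ the second map is the isomorphism $H_1(N)\to H_1(S)$. So
(C3) holds by Proposition \ref{prop:chains}. This completes the proof of
Theorem \ref{thm:main}.\qed

\section{Explicit criteria}\label{sec:explicit}
\subsection{Toral identity component}
\begin{proof}[Proof of Theorem \ref{thm:torus}]
The conditions are necessary by Theorem \ref{thm:main} and Lemma
\ref{lem:kappa}. If they hold, then $A=B$ is formal by Proposition
\ref{prop:torus}, so there is a model.
\end{proof}

If $W$ permutes a basis of $L$ up to sign, then the wedge of the coordinate
circles in $S$ provides the map required in Proposition \ref{prop:chains}, so
(C3) holds. This gives the integral models for $O(2)$ and $U(1)\wr\Sigma_m$.
For $Pin(2)$ the extension class has order $2$. On the other hand, Langer and
L\"uck \cite{LL} give an action of $C_4$ on $\Z^6$ for which $d_2\neq0$ in the
spectral sequence of $\Z^6\rtimes C_4$. The corresponding split extension
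$U(1)^6\rtimes C_4$ has a model exactly when $2$ is invertible.

\subsection{Semisimple identity component}
Suppose that $N$ is semisimple and that (C1) holds. For a factor $K_i$ of type
A or C, let $\mathbb{P}$ be $\mathbb{C}P^{n-1}$ or $\mathbb{H}P^{n-1}$
respectively. The group $\Aut(K_i)$ acts on $\mathbb{P}$, and hence so does
$G_i$. Since $\pi_1(N)$ has invertible order, we may calculate with the
universal cover of $N$, and the projective bundle theorem gives
$$H^*(\mathbb{P}_{hN})=H[z]/(\phi(z)),\qquad
\phi(z)=\sum_{d=0}^n(-1)^dc_dz^{n-d}.$$
Here $c_0=1$, and $z$ is the Euler class of the tautological line bundle, with
a suitable choice of sign. It has codegree $\delta$, and $W_i$ acts on it by
$\chi$. There is no cohomology strictly between codegrees $0$ and $\delta$. So
$z$ is transgressive in the fibration
$\mathbb{P}_{hN}\to\mathbb{P}_{hG_i}\to BW_i$, and we define
$$\tau_i=d_{\delta+1}(z)\in H^{\delta+1}(W_i;k_\chi).$$

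\begin{proof}[Proof of Theorem \ref{thm:ss}]
Suppose that (C1) holds and $\tau_i=0$. Then $z$ extends to a class
$\tilde z\in H^\delta(\mathbb{P}_{hG_i};k_\chi)$. We follow Grothendieck's
construction of Chern classes. By the Leray--Hirsch theorem for
$\mathbb{P}_{hG_i}\to BG_i$, there are unique classes
$\tilde c_d\in H^{\delta d}(BG_i;k_\chi^{\otimes d})$ with $\tilde c_0=1$ and
$\sum_d(-1)^d\tilde c_d\tilde z^{n-d}=0$. They restrict to the classes $c_d$.
If all the $\tau_i$ vanish, Proposition \ref{prop:formal} therefore shows that
$A$ is formal, and so $G$ has a model.

Conversely, suppose that $G$ has a model. Then (C1) holds and $A$ splits.
Consider the spectral sequence of $\mathbb{P}_{hG_i}\to BW_i$, with
coefficients in the $\Z/2$-graded ring $k\oplus k_\chi$. Its $E_2$-term is free
on $1,z,\ldots,z^{n-1}$ over the $E_2$-term for $BG_i\to BW_i$, and the latter
consists of permanent cycles. So $E_{\delta+1}=E_2$. Applying $d_{\delta+1}$ to
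the relation $\phi(z)=0$ gives $\tau_i\phi'(z)=0$. The constant term of this
equation says that $\tau_ic_{n-1}=0$. Now $c_{n-1}$ is either $1$ or a
polynomial generator; this is where we use $n\geq3$ in type A. It therefore
spans a $W_i$-summand of $H$, and $\tau_i=0$.
\end{proof}

For the wreath products $K\wr\Sigma_m$, each $G_i$ has $K_i$ as a direct
factor, so $\tau_i=0$. For $Spin(8)\rtimes\Sigma_3$ there are no factors of
type A or C, and the only torsion prime is $2$.

Suppose next that $N=SU(n)$ with $n\geq3$. The stabilizer in $G$ of a point of
$\mathbb{P}$ is an extension of $W$ by $U(n-1)$. Dividing by $SU(n-1)$ gives an
extension of $W$ by a circle, and $\tau$ is the image of its class. If
$G=SU(n)\rtimes C_2$ with $C_2$ acting by complex conjugation, this extension
is $O(2)$, so $G$ has a model over $\Z$. If $n$ is even we may instead let
$C_2$ act by $g\mapsto J\bar gJ^{-1}$, where $J$ is the standard symplectic
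matrix. Then $G$ contains an element which acts by complex conjugation and has
square $-1$. The extension is now $Pin(2)$, so this group has a model exactly
when $2$ is invertible.

\subsection{All extensions}
\begin{proof}[Proof of Theorem \ref{thm:all}]
Suppose that the stated primes are invertible. If $k=\Q$, Theorem
\ref{thm:main} applies. Otherwise the centre of $N$ is finite, so $N$ is
semisimple, and the centre of each $K_i$ has invertible order. Then $z$ is
pulled back from $\mathbb{P}_{h\Inn(K_i)}$, and $\tau_i$ is pulled back from
the corresponding class for $\Aut(K_i)$. That class is zero: either
$\Aut(K_i)$ is connected, or complex conjugation fixes a point of $\mathbb{P}$
and so gives a section of the fibration over $B\Out(K_i)$. Now apply Theorem
\ref{thm:ss}.

Conversely, the torsion primes must be invertible by Theorem \ref{thm:main}.
Suppose that $p$ is not invertible and that $C\subseteq N$ is a central
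subgroup of order $p$. Let $\Gamma$ be an extraspecial group of order
$p^{2m+1}$ with centre $C$, and let $G=N\times_C\Gamma$ be the central product.
Then $W=(\Z/p)^{2m}$, and it acts trivially on the cohomology of $BN$. If $G$
has a model then $A$ splits, so that additively
$$H^*(BG;\Fp)\cong H^*(BN;\Fp)\otimes H^*(W;\Fp).$$
By Quillen's theorem, the $p$-rank of $G$ is then the $p$-rank of $N$ plus
$2m$. So $G$ has an elementary abelian $p$-subgroup which maps onto $W$.

Choose a basis of $W$ which is symplectic for the commutator pairing of
$\Gamma$. Lift it to elements $n_j\gamma_j$ of this subgroup, with $n_j\in N$
and $\gamma_j\in\Gamma$. These lifts commute, so
$[n_j,n_l]=[\gamma_j,\gamma_l]^{-1}\in C$. Take a faithful complex
representation of $N$, and an eigenspace on which $C$ acts non-trivially. On
this eigenspace $n_1,\ldots,n_m$ commute, and the elements
$n_{m+1},\ldots,n_{2m}$ multiply their eigenvalues independently by $p$th roots
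of unity. There are therefore at least $p^m$ distinct joint eigenvalues. This
is impossible for large $m$, so for large $m$ the group $G$ has no model.
\end{proof}

\appendix
\section{Cohomology of compact Lie groups}\label{app}
We have used the following results of Borel \cite{Bor53,Bor61}. For a connected
compact Lie group $N$, the ring $H^*(BN;\Z)$ has $p$-torsion if and only if
$H^*(N;\Z)$ does. If the torsion primes are invertible in $k$, then
$H^*(BN;k)$ is a polynomial ring on generators of even codegree. The torsion
primes of $N$ are the primes dividing the order of $\pi_1(N')$, together with
the torsion primes of the simple factors of the universal cover of $N'$. For
the simply connected simple groups they are as follows: none for $SU(n)$ and
$Sp(n)$; the prime $2$ for $Spin(n)$ with $n\geq7$ and for $G_2$; the primes
$2,3$ for $F_4$, $E_6$ and $E_7$; and the primes $2,3,5$ for $E_8$.

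We have also used two results from \cite{Qui}. For a compact Lie group $G$, the
ring $H^*(BG;k)$ is finitely generated over $k$. The order of the pole at $1$
of the Poincar\'e series of $H^*(BG;\Fp)$ is the $p$-rank of $G$, that is, the
largest rank of an elementary abelian $p$-subgroup.

\end{document}
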